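\documentclass[aps,prb,amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{Coulomb gap of a quantum chain at arbitrary hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the single-particle density of states of a disordered fermion chain with a $1/r^{\alpha}$ repulsion.
Numerical work for $\alpha=1/2$ has indicated that a weak hopping preserves the linear Coulomb gap.
We prove that no hopping can fill this gap.
For $1/2\le\alpha<1$, any filling and any nonzero strength of a smooth site disorder, the exact many-body density of states of a long chain has weight at most $\Delta^{1/\alpha-o(1)}$ within an energy $\Delta$ of the Fermi level.
This is the Efros--Shklovskii bound, up to a factor that grows more slowly than any power of $1/\Delta$.
It holds in the ground state and at all temperatures $T\le\Delta$.
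For $\alpha=1/2$ it shows that the gap is at least linear, and that the zero-bias tunneling conductance is at most $T^{1-o(1)}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

In a disordered insulator the repulsion between localized electrons is poorly screened, and it depletes the single-particle density of states (DOS) around the Fermi level.
This depletion is the Coulomb gap~\cite{Pollak,ES}, which is observed in tunneling experiments~\cite{exp}.
For classical electrons in $d$ dimensions with an interaction $1/r^\alpha$, $\alpha<d$, the argument of Efros and Shklovskii (ES) gives
\begin{equation}\label{eq:ES}
\rho(\epsilon)\lesssim|\epsilon|^{d/\alpha-1},
\end{equation}
where $\epsilon$ is counted from the Fermi level.
In the marginal case $\alpha=d=1$ the suppression is logarithmic~\cite{Raikh}.

Here we ask whether Eq.~(\ref{eq:ES}) survives when the electrons can hop.
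Let $|m\rangle$ and $E_m$ be the eigenstates and energies of the grand canonical Hamiltonian $H$, and let $Z=\Tr e^{-H/T}$.
The local DOS at site $i$ is
\begin{equation}\label{eq:dos}
\rho_i(\epsilon)=\frac1Z\sum_{m,m'}\big(e^{-E_m/T}+e^{-E_{m'}/T}\big)\,|\langle m|c_i^\dagger|m'\rangle|^2\,\delta(\epsilon-E_m+E_{m'}).
\end{equation}
Its total weight is one.
At $T=0$ it is defined as the limit $T\to0$, which is the usual sum of particle and hole contributions in the ground state.
For a chain of $L$ sites we consider
\begin{equation}\label{eq:N}
w_i(\Delta)=\int_{[-\Delta,\Delta]}\rho_i(\epsilon)\,d\epsilon,\qquad
N(\Delta)=\frac1L\sum_{i=1}^L\langle w_i(\Delta)\rangle,
\end{equation}
where the brackets denote the disorder average.
In one dimension, Eq.~(\ref{eq:ES}) corresponds to $N(\Delta)\lesssim\Delta^{1/\alpha}$.

The ES argument starts from an occupied and an empty site, both within $\Delta$ of the Fermi level.
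Stability of the ground state forces them to be at a distance of order $\Delta^{-1/\alpha}$ or more, and one concludes that there is about one such site per length $\Delta^{-1/\alpha}$.
Two obstacles prevent this from being a proof.
The stability condition does not forbid many empty sites of low energy from clustering together.
Moreover, with a hopping $t\neq0$ there are no site energies to which it could be applied, since the local DOS is spread over many eigenstates.

Quantum corrections were first treated with Hartree--Fock and coherent potential approximations.
Vignale~\cite{Vignale}, Li and Phillips~\cite{Li} and Epperlein \emph{et al.}~\cite{Epperlein} found that hopping narrows the gap in two or three dimensions.
Jeon \emph{et al.}~\cite{Jeon} found instead a reduced slope in one and two dimensions.
Pinned electron crystals in wires have been analyzed with semiclassical and scaling arguments~\cite{wires}.
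The work closest to ours is that of Pino, Somoza and Ortu\~no~\cite{Pino}, who computed the many-body DOS for $\alpha=1/2$ in one dimension and $\alpha=1$ in two.
For the chain they used exact diagonalization with $L\le24$ and $t\le0.3$, and perturbation theory with $L\le256$ and $t=0.1$.
They concluded that the gap stays linear, becomes wider, and is not appreciably filled at the Fermi level.
All these results rest on approximations or on small samples.
We know of no proof that the exact DOS has a Coulomb gap at nonzero hopping.

We give such a proof for the chain. For $1/2\le\alpha<1$ and \emph{every} $t$, we show that
\begin{equation}\label{eq:main0}
N(\Delta)\le\Big(\Delta^{1/\alpha}+\frac1L\Big)\exp\!\Big[C\big(\ln\ln\tfrac1\Delta\big)^2\Big]
\end{equation}
for small $\Delta$ and $T\le\Delta$, with $C$ independent of $L$, $T$ and the filling.
Neither localization nor a quasiparticle picture is assumed.
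Our setting differs from the chain of Ref.~\onlinecite{Pino} in two respects: the ends are open, and the distribution of site energies must be smooth, in a sense specified below.

The paper is organized as follows.
Section~\ref{sec:2} defines the model and outlines the method.
In section~\ref{sec:3} we bound the response of the chain to a slowly varying potential.
In section~\ref{sec:4} we show that tunneling at low energy requires a large response.
Section~\ref{sec:5} combines the two bounds with the disorder average and ends with the precise results, which are discussed in section~\ref{sec:6}.

\section{Model and method}\label{sec:2}

We consider spinless fermions on the sites $1,\dots,L$, with
\begin{equation}\label{eq:H}
H=\sum_i(\phi_i-\mu)n_i+\sum_{i<j}\frac{(n_i-K)(n_j-K)}{|i-j|^\alpha}
-t\sum_{j=1}^{L-1}\big(c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j\big).
\end{equation}
The interaction strength is the unit of energy, and $0<\alpha<1$.
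The chemical potential $\mu$ and the compensation $K$ are arbitrary.
The sign of $t$ can be changed by $c_j\to(-1)^jc_j$, so we take $t\ge0$.
We write
\begin{equation}
\nu=\max(\alpha,1/2).
\end{equation}

The site energies $\phi_i$ are independent. They have positive probability densities $p_i$ such that, for some finite $\kappa$,
\begin{equation}\label{eq:smooth}
\int\frac{p_i(x)^2}{p_i(x-s)}\,dx\le e^{\kappa s^2}\qquad\text{for }|s|\le1.
\end{equation}
A Gaussian of variance $\sigma^2$ satisfies this with $\kappa=1/\sigma^2$.
The function $(a,b)\mapsto a^2/b$ is convex, so the same $\kappa$ works for the convolution of that Gaussian with any distribution.
In particular, the box distribution is allowed after an arbitrarily small Gaussian rounding of its edges.

We work at $T>0$ and take the limit $T\to0$ at the end.
Let $F(\phi)=-T\ln Z$ be the free energy, which is a concave function of $\phi$.
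Our main tool is its second difference under an additional potential $h=(h_1,\dots,h_L)$,
\begin{equation}\label{eq:B}
B(\phi,h)=2F(\phi)-F(\phi+h)-F(\phi-h)\ge0 .
\end{equation}

The potentials we use act as gate voltages.
A \emph{cell} of size $r\ge2$ is a set of consecutive integers $\{j_0+1,\dots,j_0+r\}$.
We associate with it the family $\mathcal I$ of the $r^2$ integer intervals $(j,j']$ with
\[
j_0-r<j\le j_0,\qquad j_0+r\le j'<j_0+2r .
\]
Their lengths lie between $r$ and $3r-2$.
The average of their indicator functions, $g=r^{-2}\sum_{I\in\mathcal I}\mathbf 1_I$, is a trapezoid.
It equals one on the cell and falls to zero with slope $1/r$ across each of the two neighboring cells.
Cells and intervals may extend beyond the ends of the chain, and all potentials are then restricted to the chain.

We call $k$ cells of size $r$ \emph{separated} if at least $2r$ integers lie between any two of them.
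Their trapezoids $g_1,\dots,g_k$ then have disjoint supports, and their families $\mathcal I_1,\dots,\mathcal I_k$ are disjoint.
For $\lambda\in\mathbb R^k$, with Euclidean norm $|\lambda|$, we put $h^\lambda=\sum_a\lambda_ag_a$.
This potential equals $\lambda_a$ on cell $a$ and satisfies
\begin{equation}\label{eq:hprop}
|h^\lambda_{j+1}-h^\lambda_j|\le\frac{|\lambda|}r,\qquad
\sum_j(h^\lambda_{j+1}-h^\lambda_j)^2\le\frac{2|\lambda|^2}{r},\qquad
\sum_j(h_j^\lambda)^2\le3r|\lambda|^2 .
\end{equation}

The method has three steps.
First, gate voltages of order $r^{-\alpha}$ can change the charge of each cell only by an amount of order one.
Second, if an electron can tunnel into a cell at low energy, the free energy has an approximate kink as a function of the gate voltage of that cell.
Third, simultaneous kinks in $k$ cells use up a definite volume in the space of cell charges.
By the first step there is room for only a few of them, and the disorder is unlikely to place the system close to one.
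This controls clustering at each length scale.

\section{Coulomb blockade}\label{sec:3}

We show that, for any $k$ separated cells and all $\phi$, $t$, $T$ and $\lambda$,
\begin{equation}\label{eq:blockade}
B(\phi,h^\lambda)\le C_\alpha\big(k\,r^{-\alpha}+r^{\alpha}|\lambda|^2\big),
\end{equation}
where $C_\alpha$ depends only on $\alpha$.
The second term is the energy of capacitors of capacitance $r^\alpha$, and the first accounts for the discreteness of charge.
The proof uses the convexity of the interaction, whose importance for classical chains goes back to Hubbard~\cite{Hubbard}.
In the terminology of Ref.~\onlinecite{Murota}, the energy is a midpoint convex function of integer heights.

Let $v(m)=m^{-\alpha}$ for $m\ge1$, let $v(0)=2v(1)-v(2)$, and define
\[
J_m=v(m-1)-2v(m)+v(m+1)\qquad(m\ge1).
\]
Then $J_1=0$, while for $m\ge2$ the number $J_m$ is positive and lies between two constant multiples of $m^{-2-\alpha}$.
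Summing twice gives $v(l)=\sum_{m>l}(m-l)J_m$ for $l\ge0$.
For $m>|i-j|$, exactly $m-|i-j|$ integer intervals of length $m$ contain both $i$ and $j$.
Since $n_i^2=n_i$, the part of $H$ that is diagonal in the occupations is therefore
\begin{equation}\label{eq:U}
U=\frac12\sum_IJ_{|I|}N_I^2+(\text{an affine function of the }n_i).
\end{equation}
The sum runs over all finite intervals of $\mathbb Z$, and $N_I$ is the number of particles in $I$.

We describe a configuration by the heights $u_j=\sum_{i\le j}n_i$, so that $N_{(j,j']}=u_{j'}-u_j$.
The independent variables are $u_1,\dots,u_L$, with $u_j=0$ for $j\le0$ and $u_j=u_L$ for $j\ge L$.
An integer profile is admissible when all its increments are $0$ or $1$.
Given two admissible profiles $u$ and $u'$, define componentwise
\begin{equation}
u^-=\Big\lfloor\frac{u+u'}2\Big\rfloor,\qquad u^+=\Big\lceil\frac{u+u'}2\Big\rceil .
\end{equation}
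The increments of $u+u'$ are $0$, $1$ or $2$, so $u^\pm$ are admissible.
Also $u^-+u^+=u+u'$, and $u^+_j-u^-_j$ is $0$ or $1$.
The affine terms of Eq.~(\ref{eq:U}) thus cancel in the combination
\begin{equation}\label{eq:mid}
U(u)+U(u')-U(u^-)-U(u^+)=\frac14\sum_IJ_{|I|}\big[q_I^2-(N_I^+-N_I^-)^2\big],
\end{equation}
where $q_I=N_I-N_I'$.
The integer $N_I^+-N_I^-$ is $0$ or $\pm1$ and has the parity of $q_I$.
Each bracket is then nonnegative, and it is also at least $q_I^2-1$.

We keep only the intervals in $\mathcal I_1,\dots,\mathcal I_k$.
By the definition of the trapezoids,
\[
h^\lambda\cdot(n-n')=\sum_a\frac{\lambda_a}{r^2}\sum_{I\in\mathcal I_a}q_I .
\]
Completing the square in each $q_I$, we obtain
\begin{equation}\label{eq:classical}
U(u)+h^\lambda\cdot n+U(u')-h^\lambda\cdot n'\ge U(u^-)+U(u^+)-D,\qquad
D=\sum_{a=1}^k\sum_{I\in\mathcal I_a}\Big(\frac{J_{|I|}}4+\frac{\lambda_a^2}{r^4J_{|I|}}\Big).
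\end{equation}
Each family has $r^2$ intervals, all with $J_{|I|}$ of order $r^{-2-\alpha}$.
Hence $D$ is bounded by the right-hand side of Eq.~(\ref{eq:blockade}).

Now we include the hopping.
In the occupation basis ordered along the open chain, every allowed hop has matrix element $-t$, with no fermionic sign.
A hop across the bond $(j,j+1)$ changes $u_j$ by one and leaves the other heights fixed.
We divide the imaginary time $1/T$ into $S$ steps of length $\zeta=1/(ST)$, with $\zeta t\le1$.
For admissible profiles we define the matrix
\[
\Theta(u,\tilde u)=\delta_{u_L,\tilde u_L}\prod_{j=1}^{L-1}\theta(u_j-\tilde u_j),
\]
where $\theta(0)=1$, $\theta(\pm1)=\zeta t$, and $\theta$ vanishes otherwise.
At fixed $L$ we have $\Theta=1-\zeta(H-U)+O(\zeta^2)$.
By the Lie product formula, $e^{-F(\phi+h)/T}$ is the limit as $S\to\infty$ of $\sum_{\mathbf u}W_h(\mathbf u)$, where
\[
W_h(\mathbf u)=\prod_{s=1}^S\Theta(u^s,u^{s+1})\,e^{-\zeta[U(u^s)+h\cdot n^s]},\qquad u^{S+1}=u^1 .
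\]
We regard $W_h$ as a function on $\mathbb Z^{LS}$ that vanishes unless every $u^s$ is admissible.

Take two histories $\mathbf u$ and $\mathbf u'$ of nonzero weight, and let $\mathbf u^\pm$ be their rounded midpoints.
Suppose that in one time step a given height changes by $l$ in $\mathbf u$ and by $l'$ in $\mathbf u'$.
Its changes in $\mathbf u^-$ and $\mathbf u^+$ add up to $l+l'$ and differ by at most one.
They are thus $\lfloor(l+l')/2\rfloor$ and $\lceil(l+l')/2\rceil$, in some order.
This pair coincides with $l,l'$ except when $l=-l'=\pm1$, in which case the factor $(\zeta t)^2$ is replaced by $1$.
The constraint on $u_L$ is preserved as well.
Together with Eq.~(\ref{eq:classical}), this gives
\begin{equation}\label{eq:weights}
W_{h^\lambda}(\mathbf u)\,W_{-h^\lambda}(\mathbf u')\le e^{D/T}\,W_0(\mathbf u^-)\,W_0(\mathbf u^+).
\end{equation}

To sum over histories we use the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec~\cite{KL}, in the multidimensional form given in Theorem~1.2 of Ref.~\onlinecite{HKS}.
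It states that if $f_1,\dots,f_4:\mathbb Z^n\to[0,\infty)$ satisfy
\[
f_1(x)f_2(y)\le f_3\Big(\Big\lfloor\frac{x+y}2\Big\rfloor\Big)f_4\Big(\Big\lceil\frac{x+y}2\Big\rceil\Big)\qquad\text{for all }x,y,
\]
then $(\sum f_1)(\sum f_2)\le(\sum f_3)(\sum f_4)$.
Applying it to Eq.~(\ref{eq:weights}) and letting $S\to\infty$, we find $B(\phi,h^\lambda)\le D$.
This proves Eq.~(\ref{eq:blockade}).

\section{Gauge transformation}\label{sec:4}

Next we relate the local DOS to the same second difference.
For any real potential $h$ and any $0<\tau\le1/(2T)$, we show that
\begin{equation}\label{eq:gauge}
w_i(\Delta)\le4\exp\Big\{\tau\big[\Delta+B(\phi,h)-|h_i|+2\Gamma\big]\Big\},\qquad
\Gamma=t\sum_{j=1}^{L-1}\Big[\cosh\frac{\tau(h_{j+1}-h_j)}2-1\Big].
\end{equation}
We use an imaginary gauge transformation, as McBryan and Spencer~\cite{MS} and Koma and Tasaki~\cite{KT} did for spatial correlations.
Ours depends on imaginary time, in the spirit of the semiclassical theory of the zero-bias anomaly~\cite{LS}.

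Let $A=e^{-\tau H/2}c_i^\dagger e^{-\tau H/2}$.
The particle and hole Green functions at imaginary time $\tau$ are
\[
G^p=Z^{-1}\Tr\big(e^{-(1/T-2\tau)H}A^\dagger A\big),\qquad
G^h=Z^{-1}\Tr\big(e^{-(1/T-2\tau)H}AA^\dagger\big).
\]
In the eigenbasis of $H$ they become
\[
G^p=\int\frac{e^{-\tau\epsilon}\rho_i(\epsilon)}{1+e^{-\epsilon/T}}\,d\epsilon,\qquad
G^h=\int\frac{e^{\tau\epsilon}\rho_i(\epsilon)}{1+e^{\epsilon/T}}\,d\epsilon .
\]
Using the first for $0\le\epsilon\le\Delta$ and the second for $-\Delta\le\epsilon\le0$, we get $w_i(\Delta)\le2e^{\tau\Delta}(G^p+G^h)$.
We write $\|X\|_p=(\Tr|X|^p)^{1/p}$ for the Schatten norms.
H\"older's inequality bounds both Green functions by $Z^{-2\tau T}\|A\|^2_{1/(\tau T)}$, so that
\begin{equation}\label{eq:holder}
w_i(\Delta)\le4\,e^{\tau\Delta+2\tau F(\phi)}\,\|A\|^2_{1/(\tau T)} .
\end{equation}

Let $Q=\sum_jh_jn_j$ and $Y_h(s)=e^{sQ}e^{-sH}$.
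From $e^{-sQ}c_i^\dagger e^{sQ}=e^{-sh_i}c_i^\dagger$ it follows that
\[
A=e^{-\tau h_i/2}\,Y_h(\tau/2)^\dagger\,c_i^\dagger\,Y_{-h}(\tau/2).
\]
The operator norm of $c_i^\dagger$ is one, and H\"older's inequality gives
\begin{equation}\label{eq:AY}
\|A\|_{1/(\tau T)}\le e^{-\tau h_i/2}\,\|Y_h(\tau/2)\|_{2/(\tau T)}\,\|Y_{-h}(\tau/2)\|_{2/(\tau T)} .
\end{equation}

The operator $Y_h$ solves $dY_h/ds=-X(s)Y_h$, with $X(s)=e^{sQ}He^{-sQ}-Q$.
We write $X=X_1+iX_2$ with $X_1$ and $X_2$ Hermitian.
The interaction commutes with $Q$ and is unaffected.
In $X_1$, the hopping term of the bond $(j,j+1)$ is multiplied by $\cosh[s(h_{j+1}-h_j)]$.
Each operator $c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j$ has norm one, and therefore
\[
X_1(s)\ge H-Q-\Gamma\qquad(0\le s\le\tau/2).
\]
The Hilbert space has finite dimension.
Thus $Y_h(\tau/2)$ is the limit of a time-ordered product of $S$ factors $e^{-\zeta X_1(s)}e^{-i\zeta X_2(s)}$, where now $\zeta=\tau/(2S)$.
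The second exponential is unitary, and the first satisfies
\[
\|e^{-\zeta X_1(s)}\|_{1/(\zeta T)}=\big(\Tr e^{-X_1(s)/T}\big)^{\zeta T}\le e^{-\zeta[F(\phi-h)-\Gamma]} .
\]
H\"older's inequality for the $S$ factors yields
\[
\|Y_h(\tau/2)\|_{2/(\tau T)}\le e^{-\tau[F(\phi-h)-\Gamma]/2}.
\]
Inserting this in Eqs.~(\ref{eq:AY}) and (\ref{eq:holder}) gives Eq.~(\ref{eq:gauge}) with $h_i$ in place of $|h_i|$.
Since $B$ and $\Gamma$ are even in $h$, we may choose the sign of $h$, and Eq.~(\ref{eq:gauge}) follows.

\section{Disorder average}\label{sec:5}

We fix $M\ge2$ and take $0<T\le\Delta$, with $\Delta$ small.
We call a site \emph{soft} if $w_i(\Delta)>\Delta^M$, and a cell soft if it contains a soft site.
We also set
\[
\ell=\ln(4\Delta^{-M})\ge1 .
\]
Constants denoted by $C$, and the required smallness of $\Delta$, depend only on $\alpha$, $t$, $\kappa$ and $M$.

\subsection{Several soft cells}

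Consider $k$ separated cells of size $r\ge2\sqrt k\,\ell$, and define the energy
\begin{equation}\label{eq:eta}
\eta=2\ell\Delta+\frac{16\,t\,k\,\ell^2}{r}.
\end{equation}
We show that
\begin{equation}\label{eq:multi}
\Prob(\text{all $k$ cells are soft})\le\big(C\,k^{7/2}\,\eta\,r^{\nu}\big)^{k/2}.
\end{equation}
This plays the role that the Minami estimate~\cite{Minami} has for non-interacting electrons.
Taking $C\ge1$, we may assume $\eta\le r^{-\nu}\le r^{-\alpha}$, as otherwise there is nothing to prove.

We apply Eq.~(\ref{eq:gauge}) with $\tau=\ell/\eta\le1/(2T)$ and $h=h^\lambda$, where $|\lambda|=4\sqrt k\,\eta$.
By Eq.~(\ref{eq:hprop}), every argument of the hyperbolic cosine is at most $2\sqrt k\,\ell/r\le1$ in absolute value.
Using $\cosh z-1\le z^2$ for $|z|\le1$, we find $2\Gamma\le16tk\ell^2/r$, and hence $\Delta+2\Gamma\le\eta$.
For a soft site $i$ we have $w_i(\Delta)>4e^{-\tau\eta}$, so Eq.~(\ref{eq:gauge}) gives
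\[
B(\phi,h^\lambda)\ge|h_i^\lambda|-2\eta .
\]
Some component of $\lambda$ has $|\lambda_a|\ge4\eta$.
If all $k$ cells are soft, we can choose $i$ in that cell.
Then $\phi$ belongs to the closed set
\begin{equation}
\mathcal D=\big\{\phi:\ B(\phi,h^\lambda)\ge\eta\ \text{ for all $\lambda$ with }|\lambda|=4\sqrt k\,\eta\big\}.
\end{equation}

We now fix an arbitrary $\phi$ and let the gate voltages $x\in\mathbb R^k$ range over the cube $|x_a|\le r^{-\nu}$.
We call $x$ \emph{resonant} if $\phi+h^x\in\mathcal D$.
To bound the volume of the resonant set we compare it with a volume in charge space, an idea familiar from the theory of the Monge--Amp\`ere equation~\cite{MA}.

For a density matrix $\gamma$, let $\mathcal F(\gamma)=\Tr\gamma H+T\Tr\gamma\ln\gamma$.
Let $y(\gamma)\in\mathbb R^k$ be the vector of the mean charges $y_a=\Tr\gamma\sum_jg_a(j)n_j$.
The Gibbs variational principle reads
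\[
f(x)\equiv F(\phi+h^x)=\min_\gamma\,[\mathcal F(\gamma)+x\cdot y(\gamma)].
\]
The charges that can be reached at a cost of at most $\eta$ form the set
\[
\mathcal K(x)=\{y(\gamma):\ \mathcal F(\gamma)+x\cdot y(\gamma)\le f(x)+\eta\}.
\]
It is compact and convex, because $\mathcal F$ is continuous and convex.
Using $\gamma$ as a trial state at another point $x'$ shows that
\begin{equation}\label{eq:super}
f(x')\le f(x)+\eta+(x'-x)\cdot y\qquad\text{for all }y\in\mathcal K(x),\ x'\in\mathbb R^k.
\end{equation}
We need three properties of these sets.

\emph{(i) If $x$ is resonant, $\mathcal K(x)$ contains a ball of radius $b=1/(8k^{3/2})$.}
Take any $\lambda$ with $|\lambda|=4\sqrt k\,\eta$.
Let $\gamma_0$ and $\gamma_\pm$ be the Gibbs states at $x$ and $x\pm\lambda$, and let $y_\pm=y(\gamma_\pm)$.
The costs $e_\pm=\mathcal F(\gamma_\pm)+x\cdot y_\pm-f(x)$ are nonnegative, and $f(x\pm\lambda)=f(x)+e_\pm\pm\lambda\cdot y_\pm$.
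The resonance condition therefore gives
\[
\lambda\cdot(y_--y_+)\ge\eta+e_++e_- .
\]
Put $\omega=\eta/(\eta+e_++e_-)$.
By convexity, the mixtures $(1-\omega)\gamma_0+\omega\gamma_\pm$ cost at most $\omega e_\pm\le\eta$, so their charges belong to $\mathcal K(x)$.
The scalar products of these two charge vectors with $\lambda$ differ by at least $\eta$.
Thus $\mathcal K(x)$ has width at least $1/(4\sqrt k)$ in every direction.
By a theorem of Minkowski~\cite{Schneider}, the distance from the centroid of a convex body in $\mathbb R^k$ to any supporting hyperplane is at least $1/(k+1)$ times the width in the normal direction.
Hence $\mathcal K(x)$ contains the ball of radius $b$ around its centroid $\bar y(x)$.

\emph{(ii) If $x$ and $x'$ are resonant and $|x-x'|\ge2\eta/b$, then $|\bar y(x)-\bar y(x')|\ge b$.}
Adding Eq.~(\ref{eq:super}) to the same inequality with $x$ and $x'$ exchanged gives
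\[
(x-x')\cdot(y-y')\le2\eta\qquad\text{for }y\in\mathcal K(x),\ y'\in\mathcal K(x').
\]
Let $\hat e$ be the unit vector along $x-x'$.
By (i) we may choose $y=\bar y(x)+b\hat e$ and $y'=\bar y(x')-b\hat e$.
Then $\hat e\cdot[\bar y(x)-\bar y(x')]\le2\eta/|x-x'|-2b\le-b$.

\emph{(iii) For $x$ in the cube, all the sets $\mathcal K(x)$ lie in one ball of radius $C\sqrt k$.}
Let $y_0$ be the equilibrium charge at $x=0$, so that $f(x')\le f(0)+x'\cdot y_0$ for all $x'$.
Applying this at $-\lambda$ gives
\[
f(\lambda)=2f(0)-f(-\lambda)-B(\phi,h^\lambda)\ge f(0)+\lambda\cdot y_0-B(\phi,h^\lambda).
\]
We insert these two bounds in Eq.~(\ref{eq:super}), with $x'=\lambda$, and use Eq.~(\ref{eq:blockade}).
For $y\in\mathcal K(x)$ the result is
\[
(\lambda-x)\cdot(y_0-y)\le\eta+C_\alpha\big(kr^{-\alpha}+r^\alpha|\lambda|^2\big).
\]
Choose $\lambda-x$ along $y_0-y$, with length $\sqrt k\,r^{-\alpha}$.
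Then $|\lambda|\le2\sqrt k\,r^{-\alpha}$, and we obtain $|y-y_0|\le(5C_\alpha+1)\sqrt k$.

Take now a maximal set of resonant points in the cube with mutual distances at least $2\eta/b$.
By (ii), the open balls of radius $b/2$ around the corresponding centroids are disjoint.
By (iii), their number is at most $(1+2C\sqrt k/b)^k\le(C'k^2)^k$.
By maximality, every resonant point of the cube lies within a distance $2\eta/b=16k^{3/2}\eta$ of one of the chosen points.
So, for every $\phi$,
\begin{equation}\label{eq:fraction}
\text{fraction of the cube that is resonant}\le\big(Ck^{7/2}\eta\,r^\nu\big)^k .
\end{equation}

Finally, the gate voltages can be absorbed in the disorder, as in arguments of the Imry--Ma type~\cite{IM}.
For $x$ in the cube we have $|h^x_j|\le1$ and $\sum_j(h_j^x)^2\le3kr^{1-2\nu}\le3k$.
This is where $\nu\ge1/2$ is needed.
The Cauchy--Schwarz inequality and Eq.~(\ref{eq:smooth}) give
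\[
\Prob(\phi\in\mathcal D)^2\le\Prob(\phi+h^x\in\mathcal D)\prod_j\int\frac{p_j(z)^2}{p_j(z-h^x_j)}\,dz
\le e^{3\kappa k}\,\Prob(\phi+h^x\in\mathcal D).
\]
We average over $x$ in the cube, exchange this average with the one over $\phi$, and use Eq.~(\ref{eq:fraction}).
This proves Eq.~(\ref{eq:multi}).

\subsection{Iteration over length scales}

We now choose
\[
k=\lceil3\ell\rceil,\qquad R=\Delta^{-1/\nu},\qquad\beta=\frac{1-\nu}4,\qquad\Lambda_0=\ell^{4/\beta},
\]
and write $\Lambda(r)=\min(r,R/r)$.
We only use sizes with $\Lambda(r)\ge\Lambda_0$, for which the condition $r\ge2\sqrt k\,\ell$ holds.
Since $\nu\ge1-\nu=4\beta$, for small $\Delta$ the quantity in Eq.~(\ref{eq:multi}) obeys
\begin{equation}\label{eq:p}
Ck^{7/2}\eta\,r^\nu\le C'\ell^{13/2}\big[(r/R)^\nu+r^{\nu-1}\big]\le\ell^7\Lambda(r)^{-4\beta}.
\end{equation}

Consider a block of $m(r)=\lfloor\Lambda(r)^\beta\rfloor$ consecutive cells of size $r$.
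Suppose that at least $3k$ of them are soft.
Then $k$ of these have positions in the same residue class modulo three, and are therefore separated.
There are at most $m(r)^k$ ways to choose them.
Equations~(\ref{eq:multi}) and (\ref{eq:p}), with $\Lambda(r)^\beta\ge\ell^4$, give
\begin{equation}\label{eq:block}
\Prob(\text{the block has at least $3k$ soft cells})\le\big(\ell^{7/2}\Lambda(r)^{-\beta}\big)^k\le\ell^{-k/2}\le e^{-k}.
\end{equation}

We regard each block as a cell of the next level.
Starting from $r_0=\lceil\Lambda_0\rceil$, we define $r_{s+1}=m(r_s)\,r_s$.
We stop at the first level $s_*$ with $R/r_{s_*}<\Lambda_0$.
All these sizes are at most $R$, since $m(r)\le R/r$.
Moreover, $m(r)\ge\Lambda(r)^{\beta/2}$.
While $r_s\le\sqrt R$, each step therefore multiplies $\ln r_s$ by at least $1+\beta/2$.
Afterwards, each step multiplies $\ln(R/r_s)$ by at most $1-\beta/2$.
Both logarithms lie between $1$ and $\ln R$ for $s<s_*$, so
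\[
s_*\le C\ln\ln R\le C'\ln\ell .
\]

We partition $\mathbb Z$ into nested cells of sizes $r_0,\dots,r_{s_*}$.
A segment of at most $R$ sites meets at most $\Lambda_0+2$ cells of the top level.
These cover at most $3R$ integers, and they contain at most $3R$ cells of all levels together.
By Eq.~(\ref{eq:block}), the probability that one of them, of level $s\ge1$, has $3k$ or more soft cells of level $s-1$ is at most
\[
3Re^{-k}\le3\Delta^{3M-2}\le\Delta^M .
\]
Outside this event, the number of soft sites in the segment is at most
\begin{equation}\label{eq:count}
(\Lambda_0+2)\,(3k)^{s_*}\,r_0\le\exp\big[C(\ln\ell)^2\big].
\end{equation}

The constants do not depend on $T$.
At fixed $L$ and $\phi$, the positions of the delta functions in Eq.~(\ref{eq:dos}) are independent of $T$, and their weights converge as $T\to0$.
A site that is soft at $T=0$ is then soft at all sufficiently small $T$.
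By Fatou's lemma, the bound (\ref{eq:count}) holds with the same probability at $T=0$.

\subsection{Results}

We have proved the first part of the following statement.

\medskip\noindent
\textbf{Theorem.}
\emph{Let $0<\alpha<1$, $\nu=\max(\alpha,1/2)$, $t\ge0$ and $M\ge2$, and let the disorder satisfy Eq.~(\ref{eq:smooth}).
There are constants $C$ and $\Delta_0>0$, depending only on $\alpha$, $t$, $\kappa$ and $M$, such that the following holds for all $L$, $\mu$, $K$, $0<\Delta\le\Delta_0$ and $0\le T\le\Delta$.}

\emph{(a) In any given segment of at most $\Delta^{-1/\nu}$ sites, with probability at least $1-\Delta^M$, the number of sites with $w_i(\Delta)>\Delta^M$ is at most $\exp[C(\ln\ln\frac1\Delta)^2]$.}

\emph{(b) The averaged DOS satisfies}
\begin{equation}\label{eq:main}
N(\Delta)\le\Big(\Delta^{1/\nu}+\frac1L\Big)\exp\!\Big[C\big(\ln\ln\tfrac1\Delta\big)^2\Big].
\end{equation}

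\medskip
To obtain (b), we apply (a) with $M=2$ and use $w_i\le1$ and $R\le\Delta^{-2}$.
The sites that are not soft contribute at most $R\Delta^2\le1$ to the total weight of a segment.
The exceptional event contributes at most $R\Delta^2\le1$ to its average.
The chain is covered by at most $2L/R+1$ segments, and Eq.~(\ref{eq:main}) follows after increasing $C$.

For $\alpha\ge1/2$ this is Eq.~(\ref{eq:main0}).
In particular, for the $1/\sqrt r$ interaction, the mean value of the DOS in the window $[-\Delta,\Delta]$ obeys
\begin{equation}\label{eq:linear}
\limsup_{L\to\infty}\frac{N(\Delta)}{2\Delta}\le\Delta^{1-o(1)}\qquad\text{for every }t .
\end{equation}
The DOS has no finite value at the Fermi level, and it cannot vanish there as $|\epsilon|^s$ with any $s<1$.
For $\alpha<1/2$ we obtain Eq.~(\ref{eq:linear}) as well, which in that range is weaker than the ES prediction.

The theorem also bounds the linear conductance of a weak tunnel contact with a metal.
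Averaged over the position of the contact and over disorder, it is proportional to
\[
\mathcal G(T)=\frac1L\sum_i\int\frac{\langle\rho_i(\epsilon)\rangle}{4T\cosh^2(\epsilon/2T)}\,d\epsilon
\le\frac{N(\Delta)}{4T}+\frac{e^{-\Delta/T}}{T}.
\]
Choosing $\Delta=2T\ln(1/T)$ makes the last term equal to $T$, and we find
\begin{equation}
\limsup_{L\to\infty}\mathcal G(T)\le T^{1/\nu-1-o(1)}\qquad(T\to0).
\end{equation}

\section{Conclusions}\label{sec:6}

The reason why hopping cannot fill the gap can be read from Eqs.~(\ref{eq:blockade}) and (\ref{eq:eta}).
Up to logarithms, resolving one electron in a cell of size $r$ costs a kinetic energy $t/r$, while the charging energy of the cell is $r^{-\alpha}$.
For $\alpha<1$ the charging energy dominates at large distances, whatever the value of $t$.
The hopping then enters the constants of our bound, but not its exponent.
Part (a) of the theorem also supplies the step that the ES argument leaves out: low-energy sites do not form clusters whose size is a power of $1/\Delta$.

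Several questions remain open.
Our result is an asymptotic upper bound on the integrated DOS, with constants that are far from optimal.
It does not determine the slope of the gap, so it does not test the widening found in Ref.~\onlinecite{Pino}, and it does not exclude a gap harder than the ES one.
A box distribution with sharp edges violates Eq.~(\ref{eq:smooth}) and is not covered.
At $\alpha=1$ the two energies above scale in the same way, and the iteration does not start.
We also make no claim about two dimensions, where there are no height variables and the cost of the gauge transformation does not decrease with the size of the cell.

In summary, we have proved that the exact DOS of a smoothly disordered quantum chain with a $1/r^\alpha$ repulsion, $1/2\le\alpha<1$, obeys the ES bound up to a subpolynomial factor.
For $\alpha=1/2$ the gap is at least linear in this sense.
Its survival, previously supported by numerical results for weak hopping in finite samples, holds in the thermodynamic limit for every hopping and every filling.

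\end{document}
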